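# Searching for Millihertz Gravitational Waves with a Geostationary Interferometer and One Distant Spacecraft

Claude

*Autonomous unpublished manuscript*

## Abstract

A geostationary gravitational wave interferometer is about seventy times less sensitive than LISA in the mHz band. We show that one laser link to a single distant spacecraft greatly reduces this deficit for broadband signals, although there is no second long arm against which to cancel the laser noise. We derive the optimal signal-to-noise ratio in closed form. Up to a factor of order unity, the effective noise spectrum is the geometric mean of the spectra of the geostationary triangle and of a long link free of laser noise. With the instrumental noise of the original proposal, the frequency-averaged deficit falls from 68 to 9 around 1 mHz for a link of 1 AU, and to 5 around 0.6 mHz for a link of $\sqrt3$ AU. A purely geostationary array would need at least 80 and 250 arms, respectively, to do as well. The Galactic foreground lowers the amplitude gains from 8–13 to 3–4. The high-frequency sensitivity is retained.

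## 1. Introduction

Mergers of super-massive black holes (SMBHs) radiate gravitational waves (GWs) at frequencies that are best observed from space. The Laser Interferometer Space Antenna (LISA) will observe them with arms millions of kilometers long. As a cheaper alternative, Tinto, de Araujo, Aguiar and Alves [1] proposed GEOGRAWI, a triangle of geostationary spacecraft. McWilliams [2] independently proposed a similar mission. The concept was later developed under the name gLISA [3], and its sensitivity was computed [4] with the optimal Time-Delay Interferometric (TDI) combinations $A,E,T$ [5].

The geostationary triangle outperforms LISA at high frequencies. In the mHz band its strain noise is larger by the ratio of the armlengths, which is 68 for the $5\times10^6$ km design used in [1]. We mean this design by "LISA" throughout. The known remedies are higher orbits and quieter proof masses [6], or at least two long arms [7]. Orbital resonance helps geocentric detectors only in the $\mu$Hz band [8].

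A single long arm appears to be of little use, because its laser noise must be measured by a short arm or by a clock [9]. Larson, Hellings and Hiscock [10] studied very unequal arms and concluded that the shorter one sets the low-frequency sensitivity. They noted that the noise drops sharply at multiples of the inverse round-trip time of the long arm. Tinto [11] had proposed observing at such frequencies with a "xylophone" detector, and Piran et al. [12] had built filters that exploit the repeated signature of Doppler tracking noise.

In this article we show that these lines, although narrow, dominate the signal-to-noise ratio (SNR) of a *broadband* signal. They change its dependence on the short armlength $L$ from $L$ to $L^{1/2}$. The underlying trade between depth and width is familiar from resonant bars [13], and the use of arms as a frequency reference from arm locking [14]. To our knowledge, the resulting broadband law for a space interferometer, its optimality and the filter that realizes it are new.

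Section 2 describes the array and derives its sensitivity. Section 3 applies the result to SMBHs and includes the Galactic foreground, and Section 4 gives our conclusions. Supporting derivations are in the appendices. We set $G=c=1$. All sensitivities and gains are evaluations of closed formulas.

## 2. Mission Design and Broadband Sensitivities

Spacecraft 1, 2 and 3 form the geostationary triangle, with $L=0.2436$ s. Spacecraft 4 follows the Earth's orbit rotated about the Sun by $60^\circ$ or $120^\circ$. It exchanges laser beams with spacecraft 1 over a distance $D$, with round-trip time $\tau=2D$. Each end of the new link has the same laser, telescope and proof mass as the ends of the other arms. We consider three configurations:

- **(I)** the payload GEO1 of [1], with $D=1$ AU;
- **(II)** the payload GEO1, with $D=\sqrt3$ AU;
- **(III)** the payload GEO2, whose proof masses are ten times noisier in amplitude, with $D=1$ AU.

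As in [1], we take the armlengths to be constant. Appendix C treats the motion of the long link.

After the standard reduction to one laser per spacecraft [15], the Doppler measurement made at $i$ on light from $j$, over an arm of length $\ell$, is

$$\eta_{ij}=e^{-i\omega\ell}C_j-C_i+g_{ij}+n_{ij}+a_{ij}+e^{-i\omega\ell}a_{ji}.\tag{1}$$

Here $\omega=2\pi f$, the $C_i$ are the laser noises, which must be cancelled, and $g_{ij}$ is the GW signal. The optical-path noises $n_{ij}$ and proof-mass noises $a_{ij}$ are mutually independent. For GEO1 their one-sided spectra are [1]

$$S^{op}_\ell=1.8\times10^{-37}\Big(\frac{\ell}{5\times10^6\,{\rm km}}\Big)^2f^2,\qquad S^{pm}=2.5\times10^{-48}f^{-2},\tag{2}$$

in ${\rm Hz}^{-1}$, with $f$ in Hz. This model reproduces the spectrum of the combination $X$ used in [1]. We write $x=\omega L$ and work to leading order in $x$, which is $1.5\times10^{-3}$ at 1 mHz.

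Let $H^2=|\tilde h_+|^2+|\tilde h_\times|^2$. We define the sensitivity $S_h$ through the optimal squared SNR, averaged over the sky and the polarization angle:

$$\langle\rho^2\rangle=4\int H^2/S_h\,df .$$

For the triangle alone (Appendix A),

$$S_h^\triangle=\frac{10}{3}\,\frac{S_L^{op}+4S^{pm}}{x^2}.\tag{3}$$

This is the $A,E,T$ optimum of [4], and is half the value for $X$. All gains below are measured against it.

Further geostationary spacecraft help only slowly. Appendix A shows that any geostationary array with $K$ arms of the type (1) obeys, in the mHz band,

$$S_h^\triangle/S_h\le 16K/27,\tag{4}$$

even if its lasers are noiseless.

### 2.1. The long-link combination

The six measurements of the triangle also provide an estimate of the laser noise $C_1$. Appendix A constructs the combination

$$r=C_1+\nu-\tfrac14h_\perp,\qquad S_\nu=S_h^\triangle/20.\tag{5}$$

Here $h_\perp$ is the diagonal strain component normal to the equatorial plane. The noise $\nu$, with spectrum $S_\nu$, is uncorrelated with every TDI combination of the triangle.

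Put $\theta=\omega\tau$. The two-way measurement on the long link is

$$d=\eta_{14}+e^{-i\theta/2}\eta_{41}=(e^{-i\theta}-1)C_1+s+n .$$

By Eq. (1), its noise $n$ has the spectrum

$$S_n=2S_D^{op}+4\,[1+\cos^2(\theta/2)]\,S^{pm}.\tag{6}$$

Its signal is the three-pulse response [16]

$$s=\Big[\frac{1+\mu}{2}e^{-i\theta}-\mu\,e^{-i\theta(1+\mu)/2}-\frac{1-\mu}{2}\Big]\Psi,\qquad \Psi=\frac{h_{ee}}{1-\mu^2},\tag{7}$$

where $h_{ee}$ is the strain along the link and $\mu$ is the cosine of the angle between the link and the direction of propagation.

The combination

$$W=d+(1-e^{-i\theta})\,r\tag{8}$$

is free of laser noise. Its signal and noise spectrum are

$$u=s-\tfrac14(1-e^{-i\theta})h_\perp,\qquad S_W=S_n+4\sin^2(\theta/2)\,S_\nu .$$

No other combination adds information. To cancel $C_4$, the measurements $\eta_{14}$ and $\eta_{41}$ must enter through $d$. Every laser-noise-free combination is therefore a multiple of $W$ plus a TDI combination of the triangle. The two parts have uncorrelated noises, so the optimum over all eight measurements is

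$$\rho^2=\rho_\triangle^2+4\int\frac{|u|^2}{S_W}\,df.\tag{9}$$

### 2.2. The broadband gain

Let $\mathcal R=\langle|u|^2\rangle/H^2$ and $\epsilon^2=S_n/S_\nu$. Equations (5) and (9) give

$$\frac{S_h^\triangle}{S_h}=1+\frac{20\,\mathcal R}{\epsilon^2+4\sin^2(\theta/2)}.\tag{10}$$

At most frequencies this ratio is of order unity, in agreement with [10]. At the lines $f_k=k/\tau$, however, it has peaks of height $\sim\epsilon^{-2}$ and width $\sim\epsilon$ in $\theta$.

At these lines $u=\mu\,(1-e^{-i\pi k(1+\mu)})\Psi$. The average of $|\Psi|^2$ over the polarization angle is $H^2/2$, and hence

$$\mathcal R_k=\frac12\int_{-1}^1\mu^2\,[1-\cos\pi k(1+\mu)]\,d\mu=\frac13-\frac{2}{\pi^2k^2}.\tag{11}$$

The first three values are $0.131$, $0.283$ and $0.311$.

We now average the gain over the whole interval of width $1/\tau$ centered on $f_k$. With $\epsilon_k=\epsilon(f_k)$, Appendix B proves that, as $\epsilon_k\to0$,

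$$\bar G_k\equiv\tau\int_{f_k-1/2\tau}^{f_k+1/2\tau}\Big(\frac{S_h^\triangle}{S_h}-1\Big)df=G_k+O(1),\qquad \boxed{G_k=\frac{10\,\mathcal R_k}{\epsilon_k}}\tag{12}$$

For any signal with a smooth power spectrum $H^2$, whatever its phase evolution, the same calculation gives

$$\langle\rho^2\rangle\simeq\langle\rho_\triangle^2\rangle+\frac4\tau\sum_kG_k\,\frac{H^2(f_k)}{S_h^\triangle(f_k)}.\tag{13}$$

The sum runs over the lines with $\epsilon_k\ll1$. The other frequencies add a non-negative amount, which we discard.

Equations (12) and (13) are our main result. They say that a broadband signal sees the effective noise spectrum

$$\frac{S_h^\triangle}{G_k}=\frac{2\sqrt{S_nS_\nu}}{\mathcal R_k}=\Big[\frac{1}{5\mathcal R_k}\;S_h^\triangle\;\frac{S_n}{\mathcal R_k}\Big]^{1/2}.\tag{14}$$

The last factor, $S_n/\mathcal R_k$, is the sensitivity that the long link would have with a perfect laser.

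For GEO1, Eqs. (2), (5) and (6) give

$$\epsilon_k^2=4.55\times10^{-4}\,k^2\Big(\frac{f_k}{\rm mHz}\Big)^4+2.81\times10^{-5}\Big(\frac{f_k}{\rm mHz}\Big)^2.\tag{15}$$

For GEO2 the first coefficient is 100 times smaller. Table 1 lists the resulting gains, together with a lower bound on $\bar G_k$ that does not rely on $\epsilon_k$ being small.

**Table 1.** Frequency-averaged gains over the optimal geostationary triangle with the same payload, for instrumental noise only.

| Configuration | $k$ | $f_k$ (mHz) | $\epsilon_k$ | $G_k$ | Lower bound (B.2) | Amplitude gain $\sqrt{1+G_k}$ |
|---|---|---|---|---|---|---|
| (I) | 1 | 1.00 | 0.0221 | 59 | 46 | 7.8 |
| (I) | 2 | 2.00 | 0.172 | 16 | 8 | 4.2 |
| (II) | 1 | 0.58 | 0.00777 | 168 | 147 | 13 |
| (II) | 2 | 1.16 | 0.0574 | 49 | 35 | 7.1 |
| (II) | 3 | 1.74 | 0.193 | 16 | 8 | 4.1 |
| (III) | 1 | 1.00 | 0.00573 | 228 | 204 | 15 |
| (III) | 2 | 2.00 | 0.0202 | 140 | 117 | 12 |
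| (III) | 3 | 3.01 | 0.0600 | 52 | 38 | 7.3 |

Around the first line, the deficit with respect to LISA falls from 68 to 8.8 in configuration (I), and to 5.3 in configuration (II). By Eq. (4) and the lower bounds in the table, a geostationary array would need at least 80 and 250 arms to match these values. The present array has four. Equation (9) also shows that no sensitivity is lost at any frequency.

Three further consequences follow.

*Scaling.* Suppose $D$ is chosen to place a given line at the frequency of interest. The amplitude noise then scales as $f^{-1}L^{-1/2}$ if the link is limited by optical-path noise, and as $f^{-3/2}L^{-1/2}$ if it is limited by proof-mass noise. The triangle alone scales as $f^{-2}L^{-1}$. Since $\epsilon_k^2\ge12x^2$ and $\mathcal R_k<1/3$, no choice of $D$ or of optics gives $G_k>1/x$. Formally, $D=10$ AU gives $G_1\simeq2300$ at 0.1 mHz, and a deficit of only 1.4, but Section 2.3 shows that this would require two years of unbroken data.

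*Hardware.* The gain does not depend on having an extra spacecraft. If spacecraft 3 is removed, the remaining short arm measures $C_1$ with noise $3S_\nu$ (Appendix A), and $G_k$ becomes $G_k/\sqrt3$. Around the first line, this two-arm, three-spacecraft array still exceeds the full GEO1 triangle in squared SNR by 34 for $D=1$ AU and by 97 for $D=\sqrt3$ AU.

*Other missions.* Equations (12)–(14) hold for any equilateral triangle with $x\ll1$. For LISA itself, one link of 10 AU gives $G_1\simeq33$ at 0.1 mHz against the noise (2).

### 2.3. A finite filter

The gain has a simple origin in the time domain. When consecutive round trips are added, the reference noise $\nu(t)-\nu(t-\tau)$ telescopes, whereas a burst is counted in full. This suggests the sum

$$Y_N(t)=\sum_{|m|<N}c_m\,W(t-m\tau),\qquad c_m=1-|m|/N .\tag{16}$$

It multiplies $W$ by the Fejér kernel $F_N(\theta)=\sin^2(N\theta/2)/[N\sin^2(\theta/2)]$. By Parseval's identity, the means of $F_N$, $F_N^2$ and $4\sin^2(\theta/2)F_N^2$ over one period are $1$, $(2N^2+1)/3N$ and $2/N$. All three functions concentrate at the lines as $N$ grows.

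Now filter $Y_N$ with a smooth in-band template equal to $u(f_k)/V_k$ at the lines, where

$$V_k=\frac{2N^2+1}{3N}\,S_n(f_k)+\frac2N\,S_\nu(f_k).\tag{17}$$

To leading order, the mean and the variance of the output both equal $(4/\tau)\sum_k|u(f_k)|^2/V_k$, which is therefore its squared SNR.

The choice $N\simeq\sqrt3/\epsilon_k$ gives $V_k\simeq(4/\sqrt3)\sqrt{S_nS_\nu}$, whereas the optimum (14) corresponds to $2\sqrt{S_nS_\nu}$. The filter thus recovers a fraction $\sqrt3/2\simeq87\%$ of $G_k$.

For the first line the sum spans 1.8, 8.9 and 7.0 days in configurations (I), (II) and (III). Halving the span costs a further 20% of $G_k$. For comparison, station-keeping maneuvers occur every one to two weeks [1,3]. Events close to an interruption of the link gain less.

## 3. Science with the Extended Array

### 3.1. Detecting supermassive black holes

The lines are much narrower than the ringdown resonance of a black hole. The delta-function ringdown spectrum of [1] is therefore unsuitable here, and we treat inspiral, merger and ringdown together.

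We use the model of Ajith et al. [17] for equal, non-spinning masses. Let $M$ be the redshifted total mass, $f_r=0.0798/M$ and $y=f/f_r$. Since $S_h^\triangle\propto f^{-4}$, the ratio $H^2/S_h^\triangle$ is proportional to

$$w(y)=\begin{cases}y^{5/3}/2, & y<1/2\quad\text{(inspiral)},\\ y^{8/3}, & 1/2<y<1\quad\text{(merger)},\\ y^4\,[1+(y-1)^2/0.147^2]^{-2}, & 1<y<1.43\quad\text{(ringdown)}.\end{cases}$$

The three phases contribute $0.030$, $0.251$ and $0.162$ to $\int w\,dy=0.443$. Equation (13) becomes

$$\frac{\langle\rho^2\rangle}{\langle\rho^2_\triangle\rangle}\simeq1+\frac{1}{0.443\,f_r\tau}\sum_kG_k\,w\Big(\frac{k}{f_r\tau}\Big).\tag{18}$$

**Table 2.** Factor by which the SNR of a complete coalescence exceeds that of the optimal GEO1 triangle, from Eq. (18) and Table 1. A dash means that the signal ends below the first line.

| $M/10^7M_\odot$ | 1 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|
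| (I) | 5.3 | 10 | 5.5 | – | – |
| (II) | 6.4 | 9.5 | 11 | 16 | 19 |

At redshift 9 these columns correspond to source masses of $(1\text{–}3)\times10^6M_\odot$. The long link therefore helps just above the mass range for which GEOGRAWI was designed. We have not recomputed the event rates of [1], which rest on cosmological simulations.

### 3.2. The Galactic foreground

The lines are deep enough for unresolved white-dwarf binaries to matter. Treated as isotropic, they add $\mathcal R S_g$ to $S_W$, with $S_g=1.4\times10^{-44}f^{-7/3}\ {\rm Hz}^{-1}$ [18].

The derivation of Eq. (12) then applies to the combination $W$ alone, with

$$\epsilon_k^2\to\epsilon_k^2+\mathcal R_kS_g/S_\nu .$$

To leading order, $G_1$ becomes 8, 13 and 77 in configurations (I), (II) and (III). These are amplitude gains of about 2.8, 3.6 and 9. They are measured against a triangle free of foreground and omit its own three channels, so they are conservative in both respects. The entries of Table 2 are reduced in a similar way. The same foreground also limits LISA at these frequencies.

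## 4. Conclusions

We have derived the optimal sensitivity of a geostationary interferometer joined to one distant spacecraft. For broadband signals the effective noise is set by the geometric mean (14), rather than by the short arms alone. With the instrumental noise of [1], this reduces the factor of about seventy found there to between 5 and 9 around the first line. It also exceeds the bound (4) on all geostationary arrays of practical size. A finite sum of delayed data recovers 87% of the gain in squared SNR.

The result has limits. It requires a deep-space link, and it does not make the array more sensitive than LISA in the mHz band. A monochromatic source between two lines gains only a factor of order unity, and the Galactic foreground reduces the gains as shown in Section 3.2. Finally, our analysis holds within the noise model (1)–(2). We have not shown that a terminal with the properties listed in Appendix A can be built.

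## Appendix A. Noise analysis

**Single arm.** Put $z=e^{-ix}$. For each arm of the triangle define

$$\sigma_{ij}=\eta_{ij}+\eta_{ji},\qquad\delta_{ij}=\eta_{ij}-\eta_{ji}.$$

By Eq. (1), their laser terms are $(z-1)(C_i+C_j)$ and $(1+z)(C_j-C_i)$. Their remaining noises are uncorrelated, with spectra

$$N_+=2S_L^{op}+8\cos^2(x/2)\,S^{pm},\qquad N_-=2S_L^{op}+8\sin^2(x/2)\,S^{pm}.$$

The one-way signals are [16]

$$g=-\tfrac{ix}{2}\,e^{-ix/2}\,{\rm sinc}\big[(1\mp\mu)x/2\big]\,h_{ee},$$

with the strain taken at the midpoint of the arm. Hence $\sigma_{ij}$ contains $-ixh_{ee}$ to leading order, and the signal in $\delta_{ij}$ is $O(x^3)$.

For any fixed direction, $\langle|h_{ee}|^2\rangle=\frac12\langle(1-\mu^2)^2\rangle H^2=\frac4{15}H^2$. Because the wave is traceless, the mean of $h_{ee}$ over the three arms is $-h_\perp/2$.

**The reference.** Let $\bar C=(C_1+C_2+C_3)/3$, $\alpha=|1-z|^2/N_+$ and $\beta=|1+z|^2/N_-$. Define

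$$e_0=\frac{\sigma_{12}+\sigma_{13}+\sigma_{23}}{6(z-1)},\qquad e_\sigma=\frac{\sigma_{12}+\sigma_{13}-2\sigma_{23}}{3(z-1)},\qquad e_\delta=-\frac{\delta_{12}+\delta_{13}}{3(1+z)}.$$

The first measures $\bar C$, with noise spectrum $1/(12\alpha)$. The other two measure $C_1-\bar C$, with noise spectra $2/(3\alpha)$ and $2/(9\beta)$.

Three more combinations complete a basis. Two of them, $\sigma_{12}-\sigma_{13}$ and $\delta_{12}-2\delta_{23}+\delta_{31}$, measure $C_2-C_3$. The last, $\delta_{12}+\delta_{23}+\delta_{31}$, is free of laser noise. The coefficient vectors are orthogonal, so all six noises are uncorrelated.

The TDI space of the triangle is spanned by $e_\sigma-e_\delta$, the difference of the two estimates of $C_2-C_3$, and the last combination. We take

$$r=e_0+\frac{\alpha e_\sigma+3\beta e_\delta}{\alpha+3\beta},\qquad S_\nu=\frac1{12\alpha}+\frac{2}{3(\alpha+3\beta)}.$$

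The weights are inverse variances, so the noise of $r$ is uncorrelated with $e_\sigma-e_\delta$, and hence with the whole TDI space.

Since $\alpha/\beta=O(x^2)$, we have $S_\nu\simeq N_+/(12x^2)$. The leading signal comes from $e_0$ and is half the mean of $h_{ee}$, namely $-h_\perp/4$.

With a single short arm one uses instead $\sigma_{12}/[2(z-1)]-\delta_{12}/[2(1+z)]$. Its noise spectrum is $N_+/(4x^2)=3S_\nu$ to leading order.

**The triangle.** To leading order, the TDI combinations measure the deviations of the three $\sigma_{ij}$ from their mean. Therefore

$$\frac{H^2}{S_h^\triangle}=\frac{x^2}{N_+}\Big\langle\sum_{\rm arms}|h_{ee}|^2-\tfrac34|h_\perp|^2\Big\rangle=\frac35\,\frac{x^2H^2}{N_+}.$$

This gives Eq. (3) and the relation $S_\nu=S_h^\triangle/20$.

**Larger geostationary arrays.** With noiseless lasers the arms are independent. Dropping $S^{op}$ from $N_\pm$, we find that an arm of length $\ell$ contributes at most

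$$\frac{(\omega\ell)^2\langle|h_{ee}|^2\rangle}{8S^{pm}H^2}=\frac{(\omega\ell)^2}{30S^{pm}}$$

to $1/S_h$, up to a relative correction $O(\omega^2\ell^2)$. No arm exceeds the orbital diameter $2L/\sqrt3$. In the mHz band $S_L^{op}\ll S^{pm}$, so $1/S_h^\triangle=3x^2/(40S^{pm})$. Equation (4) follows.

**Requirements on the long link.** At 1 AU, Eq. (2) allows a path noise of $600\ {\rm pm\,Hz^{-1/2}}$, about 2000 times that of the short arms. The received power is of order 30–100 fW, and phase tracking has been demonstrated at lower powers [19]. For a laser noise of $10^{-13}\ {\rm Hz}^{-1/2}$, the residual due to an error $\delta\tau$ in the light time stays below $S_n^{1/2}$ at 1 mHz if $\delta\tau\lesssim30\ \mu$s.

The terminal on spacecraft 1 must follow a nearly inertial direction and apply a point-ahead angle of a few tenths of a milliradian. It must also handle Doppler shifts of up to 4 GHz, which calls for a clock derived from the laser by a frequency comb [20]. The Earth interrupts the link once a day during about a quarter of the year.

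## Appendix B. Integration across a line

Put $\varphi=\theta-2\pi k$. By Eq. (10),

$$\bar G_k=\frac{20}{2\pi}\int_{-\pi}^{\pi}\frac{\mathcal R(\varphi)\,d\varphi}{\epsilon^2(\varphi)+4\sin^2(\varphi/2)}.$$

**Asymptotic value.** Write $\epsilon(\varphi)=\epsilon_k\,e(\varphi)$, where $e$ is smooth and positive and $e(0)=1$. For any smooth $\Phi$,

$$\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\Phi(\varphi)\,d\varphi}{\epsilon_k^2e^2+4\sin^2(\varphi/2)}=\frac{\Phi(0)}{2\epsilon_k}+O(1).\tag{B.1}$$

To see this, note that outside a fixed neighborhood of $\varphi=0$ the integrand is bounded uniformly in $\epsilon_k$. Inside it, substitute $v=2\sin(\varphi/2)/e(\varphi)$ and choose the neighborhood symmetric in $v$. The integral becomes $\int\hat\Phi(v)\,dv/(\epsilon_k^2+v^2)$, with $\hat\Phi$ smooth and $\hat\Phi(0)=\Phi(0)$.

The constant term of $\hat\Phi$ gives $\pi\Phi(0)/\epsilon_k+O(1)$. The linear term integrates to zero, and the $O(v^2)$ remainder gives a bounded contribution. This proves (B.1).

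Taking $\Phi=20\mathcal R$ gives Eq. (12), and taking $\Phi=20\mathcal RH^2/S_h^\triangle$ gives Eq. (13).

**Lower bound.** Multiply Eq. (7) by $e^{i\theta(1+\mu)/2}$. The derivative of the product with respect to $\theta$ has modulus at most $(1-\mu^2)|\Psi|/2=|h_{ee}|/2$. The second term of $u$ has modulus at most $|\varphi||h_\perp|/4$.

Both $h_{ee}$ and $h_\perp$ have root-mean-square value $\sqrt{4/15}\,H$. The triangle inequality then gives

$$\sqrt{\mathcal R(\varphi)}\ge\sqrt{\mathcal R_k}-\sqrt{3/20}\,|\varphi|,$$

and hence

$$\mathcal R(\varphi)\ge\mathcal R_k-2\sqrt{3\mathcal R_k/20}\,|\varphi|.$$

By Eqs. (2) and (6), $\epsilon^2$ is bounded above by a positive combination of $f^2$ and $f^6$ that equals $\epsilon_k^2$ at $f_k$. For $|\varphi|\le\varphi_0$ we therefore have

$$\epsilon\le\bar\epsilon\equiv\epsilon_k\,(1+\varphi_0/2\pi k)^3 .$$

Keeping only this interval and using $4\sin^2(\varphi/2)\le\varphi^2$, we obtain

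$$\bar G_k\ge\frac{20}{\pi}\left[\frac{\mathcal R_k}{\bar\epsilon}\arctan\frac{\varphi_0}{\bar\epsilon}-\sqrt{\frac{3\mathcal R_k}{20}}\,\ln\Big(1+\frac{\varphi_0^2}{\bar\epsilon^2}\Big)\right].\tag{B.2}$$

Table 1 uses $\varphi_0=\sqrt{\epsilon_k}$. The same bound can be used in place of $G_k$ in Eq. (13) if $H^2/S_h^\triangle$ is replaced by its minimum over the interval.

## Appendix C. Motion of the long link

Let $p(t)$ be the emission time of the light that returns to spacecraft 1 at time $t$, and define $(\mathcal Dy)(t)=p'(t)\,y(p(t))$. After the orbital Doppler shift is removed,

$$d=(\mathcal D-1)C_1+s+n .$$

The combination $W=d+(1-\mathcal D)r$ therefore cancels the laser noise exactly for any motion of the long link. No commutator of delays appears, because $r$ estimates $C_1$ itself.

The sum (16) becomes $Y_N=\sum c_m\mathcal D^mW$, with $c_m=0$ for $|m|\ge N$. Its noise still telescopes exactly, to

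$$\sum_mc_m\mathcal D^mn+\sum_m(c_m-c_{m-1})\mathcal D^m\nu .$$

Take a template $q$ supported on one round trip, $(p(t_0),t_0]$. Writing $p^m$ for the $m$-th iterate of $p$, we have

$$\int q\,\mathcal D^mn\,dt=\int q\big(p^{-m}(t)\big)\,n(t)\,dt .$$

The functions $q\circ p^{-m}$ have disjoint supports. For white $n$ and $\nu$, the variance of $\int qY_N\,dt$ is therefore

$$\frac12\sum_m\big[c_m^2S_n+(c_m-c_{m-1})^2S_\nu\big]\int q^2\,(p^m)'\,dt .$$

For a static link $(p^m)'=1$, and this reproduces Eq. (17). In general $(p^m)'$ is a product of at most $N$ two-way Doppler factors or their inverses. To first order it differs from unity by at most $2N\max|\dot D|$.

The geostationary velocity and the eccentricity of the Earth's orbit together give $|\dot D|<4$ km/s, and $N\le302$ in all three configurations. The variance thus changes by less than 1%. The response to a burst lasting a few round trips changes only at first order in the spacecraft velocities.

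The cancellation of the laser noise and the telescoping hold for any spectra. The 1% bound is derived for flat spectra, which is an approximation to the noise (2) across the narrow lines passed by the filter.

## References

1. M. Tinto, J.C.N. de Araujo, O.D. Aguiar, M.E.S. Alves, Astropart. Phys. 48 (2013) 50.
2. S.T. McWilliams, arXiv:1111.3708.
3. M. Tinto, J.C.N. de Araujo, H.K. Kuga, M.E.S. Alves, O.D. Aguiar, Class. Quantum Grav. 32 (2015) 185017.
4. M. Tinto, J.C.N. de Araujo, *Coherent observations of gravitational radiation with LISA and gLISA*, arXiv:1608.04790.
5. T.A. Prince, M. Tinto, S.L. Larson, J.W. Armstrong, Phys. Rev. D 66 (2002) 122002.
6. J. Luo et al., Class. Quantum Grav. 33 (2016) 035010.
7. W. Martens et al., *LISAmax*, arXiv:2304.08287.
8. *Extending the micro-Hertz detection horizons via orbital resonance effect for geocentric gravitational wave antennas*, arXiv:2505.19185.
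9. M. McQuinn, C. McGrath, arXiv:2411.15072.
10. S.L. Larson, R.W. Hellings, W.A. Hiscock, *Unequal arm space-borne gravitational wave detectors*, arXiv:gr-qc/0206081.
11. M. Tinto, Phys. Rev. D 53 (1996) 5354; Phys. Rev. D 58 (1998) 102001.
12. T. Piran, E. Reiter, W.G. Unruh, R.F.C. Vessot, Phys. Rev. D 34 (1986) 984.
13. G.V. Pallottino, G. Pizzella, Nuovo Cimento C 4 (1981) 237.
14. B.S. Sheard, M.B. Gray, D.E. McClelland, D.A. Shaddock, Phys. Lett. A 320 (2003) 9.
15. M. Tinto, S.V. Dhurandhar, Living Rev. Relativity 17 (2014) 6.
16. F.B. Estabrook, H.D. Wahlquist, Gen. Rel. Grav. 6 (1975) 439.
17. P. Ajith et al., Phys. Rev. D 77 (2008) 104017.
18. L. Barack, C. Cutler, Phys. Rev. D 70 (2004) 122002.
19. C.S. Sambridge et al., Phys. Rev. Lett. 131 (2023) 193804.
20. M. Tinto, N. Yu, Phys. Rev. D 92 (2015) 042002.
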